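\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ko}{\mathcal O}
\newcommand{\bT}{\mathbf T}
\newcommand{\bG}{\mathbf G}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[A sharp criterion for quotients]{A sharp numerical criterion for
quotients of spaces of decomposable morphisms of sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the action of $\Aut(E)\times\Aut(F)$ on $\Hom(E,F)$ for direct sums of
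simple sheaves, with the notion of semi-stability of Dr\'ezet and Trautmann.
For morphisms of arbitrary type $(r,s)$ we give linear inequalities on the
weights under which the semi-stable points have a good projective quotient. On
an explicit open range of weights, we prove that these inequalities are
necessary and sufficient for the quotients to exist for all multiplicities. In
type $(2,1)$ weaker inequalities give complete quotients, which need not be
projective.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $E$ and $F$ be coherent sheaves on a complex projective variety. The orbits
of $G=\Aut(E)\times\Aut(F)$ in $W=\Hom(E,F)$ are the isomorphism classes of
morphisms $E\to F$, so a moduli space of morphisms is a quotient of a suitable
subset of $W$. When the sheaves are decomposable, $G$ is usually not reductive
and the quotient may fail to exist. Dr\'ezet and Trautmann \cite{DT} found
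sufficient numerical conditions for its existence. We replace them by weaker
ones, and show in what sense the new conditions are optimal.

\subsection{Morphisms of type $(r,s)$}
Let $E_1,\dots,E_r,F_1,\dots,F_s$ be simple sheaves and put
\[A_{ji}=\Hom(E_i,E_j),\quad B_{kl}=\Hom(F_l,F_k),\quad H_{li}=\Hom(E_i,F_l),\]
with dimensions $a_{ji},b_{kl},h_{li}$. We assume $A_{ji}=0$ for $j<i$ and
$B_{kl}=0$ for $k<l$. Only these spaces and their compositions will be used. So
the results hold in the abstract setting of \cite[2.1]{DT}, and the
surjectivity assumptions made there are not needed.

Let $E=\bigoplus m_iE_i$ and $F=\bigoplus n_lF_l$. Given positive rational
\emph{weights} $\lambda_i,\mu_l$, put $\lambda(E)=\sum\lambda_im_i$ and
$\mu(F)=\sum\mu_ln_l$. The multiplicities $m_i,n_l\ge0$ are \emph{admissible}
if $\lambda(E)=\mu(F)>0$; the weights are then a polarization, up to a common
factor. A point $w\in W$ is \emph{semi-stable} if $\lambda(E')\le\mu(F')$ for
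all direct summands $E'\subset E$, $F'\subset F$ with $w(E')\subset F'$. It is
\emph{stable} if moreover equality holds only for $(0,0)$ and $(E,F)$. This is
definition 4.1 of \cite{DT}, since every direct summand is moved to a standard
one by the unipotent radical of $G$. We write $W^s\subset W^{ss}$ for these
sets. Good and geometric quotients are meant as in \cite[6.1]{DT}, and quotient
spaces are always separated.

\subsection{Earlier results}
In \cite{DT} the action is embedded into that of a reductive group, to which
the results of King \cite{K} apply. One set of conditions \cite[7.5.3]{DT} makes
the two notions of semi-stability agree. Conditions for projectivity are given
in the types $(2,1)$, $(2,2)$ and $(3,1)$. We shall see in \ref{compare} that
the first set already forces $W^{ss}=\emptyset$ if $r\ge3$ or $s\ge3$.

Dr\'ezet \cite{D1,D2} reached further polarizations by mutations, notably in
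type $(2,1)$ \cite[5.9, 6.4]{D2}. Maican \cite{M} obtained quasi-projective
geometric quotients for several families of line bundles of types $(2,1)$ and
$(3,1)$, with $m_1$ small and non-singular polarizations. The general theory of
groups with graded unipotent radical \cite{BDHK,HHJ1,HHJ2} gives quotients
under hypotheses on unipotent stabilizers, for semi-stable sets adapted to the
grading. All these results are sufficient conditions. The problem of finding
all polarizations with a good quotient is raised in \cite[1.7]{DT}, already for
type $(2,1)$.

\subsection{Existence of projective quotients}
We keep the embedding of \cite{DT}, but describe it with modules. Let
$A=\bigoplus A_{ji}$, $B=\bigoplus B_{kl}$ and $H=\bigoplus H_{li}$. We use
finite dimensional right $A$-modules $C=\bigoplus C_i$ and left $B$-modules
$J=\bigoplus J_l$. The projective ones are
\[P(E)=\bigoplus_i\Hom(E_i,E),\qquad R(F)=\bigoplus_l\Hom(F,F_l).\]
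Put $C^\vee=\Hom_A(C,H)$, a $B$-module, and $J^\vee=\Hom_B(J,H)$, an
$A$-module. As in \cite[5.4]{DT}, define $\alpha_i,\beta_l$ by
$\lambda_j=\sum_ia_{ji}\alpha_i$ and $\mu_l=\sum_kb_{kl}\beta_k$. Set
\[\lambda(C)=\sum\alpha_i\dim C_i,\qquad \mu(J)=\sum\beta_l\dim J_l,\]
so that $\lambda(P(E))=\lambda(E)$ and $\mu(R(F))=\mu(F)$. Our conditions are
\[\text{(L)}\quad\lambda(C)>\mu(C^\vee),\qquad\qquad
\text{(R)}\quad\mu(J)>\lambda(J^\vee).\]

\begin{theorem}\label{thmA}
Let the type $(r,s)$ be arbitrary and the multiplicities admissible. Suppose
that all $\alpha_i,\beta_l$ are positive, and that {\rm(L)} and {\rm(R)} hold
for the indecomposable non-projective quotients $C$ of $P(E)$ and $J$ of
$R(F)$. Then $W^s$ and $W^{ss}$ are open, and there is a good quotient
$W^{ss}/\!/G$ which is normal and projective. It restricts to a smooth
geometric quotient of $W^s$.
\end{theorem}

These are finitely many linear inequalities. They do not depend on $m_1$ or
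$n_s$, because $P(E_1)$ and $R(F_s)$ are simple modules. They hold whenever the
conditions of \cite[7.5.3]{DT} hold with $W^{ss}\neq\emptyset$, and they give
non-empty quotients in every type (see \ref{higher}).

\subsection{Necessity of the conditions}
We call the weights \emph{hyperbolic} if
\begin{equation}\label{hyp}
\mu_l\mu_k\,a_{ji}+\lambda_i\lambda_j\,b_{kl}<\mu_l\lambda_j\,h_{ki}
\qquad\text{for all }i,j,k,l.
\end{equation}
This says that the Euler form is negative on all pairs of admissible dimension
vectors. It ensures that $W^s$ is dense for all admissible multiplicities
(lemma \ref{euler}), so no quotient exists merely because $W^{ss}$ is empty.

We call the data \emph{faithful} if the natural maps
$A_{ji}\to\Hom(H_{sj},H_{si})$ and $B_{kl}\to\Hom(H_{l1},H_{k1})$ are
injective. This holds for line bundles on an integral variety if all $h_{li}$
are positive.

\begin{theorem}\label{thmB}
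For faithful data of any type and hyperbolic weights, the following are
equivalent.
\begin{enumerate}
\item[(i)] All $\alpha_i,\beta_l$ are positive, and {\rm(L)} and {\rm(R)} hold
for all indecomposable non-projective modules.
\item[(ii)] For all admissible multiplicities, $W^{ss}$ has a good projective
quotient and $W^s$ a geometric quotient.
\item[(iii)] For all admissible multiplicities, $W^s$ and $W^{ss}$ are locally
closed and $W^{ss}$ has a good quotient as an algebraic space.
\end{enumerate}
If one of the inequalities in {\rm(i)} is strictly reversed, then for
infinitely many admissible multiplicities $W^{ss}$ is not locally closed, and
hence has no good quotient. In type $(2,1)$ this is so for all admissible
multiplicities with $m_1$ and $m_2$ large.
\end{theorem}

Thus $W^s$ and $W^{ss}$ need not be open, although they are treated as open in
\cite{DT}. This already happens in example 4.2.2 of that paper, where
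$\left(\begin{smallmatrix}z_1&\eps z_1\\ q&z_1^2\end{smallmatrix}\right)$, with
$z_1\nmid q$, is stable for $\eps=0$ and unstable for $\eps\ne0$. The main idea
in the proof of theorem \ref{thmB} is to extract a degeneration of this kind
from a violated inequality, and then to place it inside a large stable
morphism.

\subsection{Morphisms of type $(2,1)$}
Let $M$ be a vector space. Call a subspace $0\ne K\subset M\otimes A_{21}$
\emph{essential} if it lies in no $M'\otimes A_{21}$ with $M'\subsetneq M$. Let
$\nu(K)$ be the dimension of the space of morphisms $M\otimes E_2\to F_1$ which
vanish on $K\otimes E_1$. Every indecomposable non-projective module has the
form $P(M\otimes E_2)/K$ with $K$ essential, and (L) reads
\begin{equation}\label{K}
\lambda_2\dim M>\lambda_1\dim K+\mu_1\nu(K).
\end{equation}

\begin{theorem}\label{thmC}
Consider morphisms $m_1E_1\oplus m_2E_2\to n_1F_1$ with $m_1,m_2\ge1$.
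\begin{enumerate}
\item If \eqref{K} holds for all essential $K$ with $\dim K\le m_1$ and
$\dim M\le m_2$, then $W^s$ and $W^{ss}$ are open. There is a good quotient
$W^{ss}/\!/G$, which is a complete normal algebraic space, and it restricts to
a smooth geometric quotient of $W^s$.
\item The quotient is projective if \eqref{K} holds without the bound on
$\dim K$. It is also projective if \eqref{K} holds without the bound on
$\dim M$ and $W^s\ne\emptyset$.
\end{enumerate}
\end{theorem}

The quotient in (1) can be smooth and non-projective, see \ref{nonproj}. For
the morphisms $m_1\ko(-2)\oplus m_2\ko(-1)\to n_1\ko$ on $\PP_n$ considered in
\cite[1.5.2]{DT}, everything is explicit. Normalize by $\mu_1=1/n_1$ and put
$t=m_2\lambda_2$ and
\[t(p,q)=\max\left\{\frac{qm_2}{qm_2+m_1},\
\frac{m_2}{pm_1+m_2}\Bigl(1+\binom p2\frac{m_1}{n_1}\Bigr)\right\}.\]
With $x=n_1\lambda_1$, $y=n_1\lambda_2$ and $h=\binom{n+2}2$, the weights are
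hyperbolic exactly when
\[x(h-x)>1,\qquad y(n+1-y)>1,\qquad y(h-x)>n+1.\]

\begin{theorem}\label{thmD}
Let $p=\min(m_2,n+1)$ and $q=\min(m_1,n+1)$.
\begin{enumerate}
\item If $t>t(p,q)$, there is a good quotient which is a complete algebraic
space. It is projective if $t>t(p,n+1)$, and also if $t>t(n+1,q)$ and
$W^s\neq\emptyset$.
\item If the weights are hyperbolic and $t<t(n+1,n+1)$, there is no good
quotient for the multiplicities $(km_1,km_2,kn_1)$ with $k$ large.
\end{enumerate}
\end{theorem}

For example, take the multiplicities $k(3,1,2)$ on $\PP_2$ with $k\ge3$. The
bound of \cite{DT} is $t>9/16$. A projective quotient exists for $t>11/20$,
and for each $t$ with $0.28\le t<11/20$ there is no good quotient once $k$ is
large.

\subsection{Open problems}
Theorem \ref{thmB} answers the question of \cite[1.7]{DT} for hyperbolic
weights, when all multiplicities are considered together. We prove no
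necessity for other weights, and we do not classify the good polarizations for
one given choice of small multiplicities. We do not know whether all the
quotients in theorem \ref{thmD}(1) are projective.

\subsection{Organization of the paper}
Section 2 translates semi-stability into the language of modules. In section 3
we prove theorem \ref{thmA} and compare it with \cite{DT}. Section 4 constructs
stable morphisms with a prescribed subquotient, and section 5 deduces theorem
\ref{thmB}. Theorem \ref{thmC} is proved in section 6. Section 7 contains the
proof of theorem \ref{thmD} and the examples.

\section{Modules and semi-stability}

\subsection{Triples}
A \emph{triple} $x=(P,R)$ consists of an $A$-module $P$, a $B$-module $R$ and a
bimodule map $R\otimes_\C P\to H$. It is a representation of a quiver without
oriented cycles, with spaces $P_i$, $R_l^*$ and maps
\[P_j\otimes A_{ji}\to P_i,\quad P_i\otimes H_{li}^*\to R_l^*,\quad
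R_k^*\otimes B_{kl}\to R_l^*\qquad(i<j,\ l<k).\]
Triples form an abelian category. A subtriple $x'=(P',R/R')$ is given by a pair
of orthogonal submodules $P'\subset P$, $R'\subset R$, and the quotient is
$(P/P',R')$. We keep this notation for subtriples throughout. The function
\[\theta(x)=\lambda(P)-\mu(R)\]
is additive in exact sequences. Passing to opposite algebras exchanges the
roles of $(A,P,\lambda)$ and $(B,R,\mu)$; we call this \emph{duality}. It
preserves (semi-)stability, faithfulness and \eqref{hyp}.

A morphism $w:E\to F$ gives the triple $(P(E),R(F))$ with the pairing
$(f,e)\mapsto fwe$. Every pairing of these modules comes from a unique $w$, and
$G$ is the automorphism group of the pair of modules. So morphisms are the
triples whose two modules are projective. A subtriple of a morphism is
\emph{split} if $P/P'$ and $R/R'$ are projective. Split subtriples correspond
to pairs of direct summands with $w(E')\subset F'$, and then
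$\theta=\lambda(E')-\mu(F')$. Put
\[\kappa(x)=\max_{x'\subset x}\theta(x'),\qquad
\delta(w)=\max_{x'\subset w\text{ split}}\theta(x').\]
For admissible multiplicities, $w$ is semi-stable if and only if $\delta(w)=0$.

A subtriple is \emph{optimal} if it realizes $\kappa$. For
$x'\subset x_1\oplus x_2$ we have $\theta(x')=\theta(p_1x')+\theta(x'\cap x_2)$.
Hence $\kappa$ is additive on direct sums, and the projections of an optimal
subtriple are optimal. We write $x^N$ for the sum of $N$ copies of $x$.

\subsection{Saturation}
For an $A$-module $C$ put $\gamma(C)=\lambda(C)-\mu(C^\vee)$. Let $x'$ be a
subtriple and $C=P''/P'$ a submodule of $P/P'$. With $R''=R'\cap P''^{\perp}$,
the pair $(P'',R'')$ defines a subtriple $x''\supset x'$. The pairing embeds
$R'/R''$ into $C^\vee$. So if all $\beta_l\ge0$, then
\begin{equation}\label{sat}
\theta(x'')=\theta(x')+\lambda(C)-\mu(R'/R'')\ge\theta(x')+\gamma(C).
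\end{equation}
If $C$ is a complement of a maximal projective summand of $P/P'$, we call $x''$
a \emph{left saturation} of $x'$. In that case $P/P''$ is projective.

\subsection{Direct summands and filtrations}
The projection of a direct summand need not be a direct summand. There is one
situation in which this difficulty disappears.

\begin{lemma}\label{blocks}
Let $E=E^y\oplus E^z\oplus E^x$, where $E^y$ is a multiple of $E_r$ and $E^x$ a
multiple of $E_1$. Every direct summand $E'$ of $E$ is obtained from a sum of
direct summands of $E^y,E^z,E^x$ by a block upper unitriangular automorphism.
The same holds for $F$, with $F_s$ and $F_1$.
\end{lemma}

\begin{proof}
Between sums of the $E_i$, a morphism to a multiple of $E_1$ is the direct sum
of an isomorphism and a zero map. So is a morphism from a multiple of $E_r$.
Apply this first to $E'\to E^x$, with kernel $E^0$, and then to
$E^y\to(E^y\oplus E^z)/E^0$. It follows that the filtration
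$E^y\subset E^y\oplus E^z\subset E$ induces a split filtration of $E'$, whose
graded pieces are direct summands of $E^y,E^z,E^x$. A splitting, extended by
the identity on complements of these pieces, is the required automorphism.
\end{proof}

\section{Construction of the quotient}

\subsection{Proof of theorem \ref{thmA}}\label{construct}
Assume the hypotheses of the theorem. Let $\bT$ be the affine variety of all
triple structures on the graded vector spaces $P(E)$ and $R(F)$, and let
$\bG=\prod\GL(P_i)\times\prod\GL(R_l)$. By \cite{K}, the set
$\bT^{ss}=\{\kappa=0\}$ is open and has a good projective quotient by $\bG$.
This quotient is geometric on the open set $\bT^s$ where all proper non-zero
subtriples have $\theta<0$, and the stabilizers there are the scalars.

\begin{lemma}\label{optsplit}
Every optimal subtriple of a point of $W$ is split.
\end{lemma}

\begin{proof}
If $P/P'$ is not projective, it has an indecomposable non-projective summand
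$C$, which is a quotient of $P(E)$. Then \eqref{sat} and (L) contradict
optimality. The module $R/R'$ is treated by duality.
\end{proof}

\begin{lemma}\label{boundary}
Both modules of a triple in $\bT^{ss}$ are projective.
\end{lemma}

\begin{proof}
Suppose that $P$ is not projective. Let $i$ be the largest index such that the
restriction of $P$ to the indices $\ge i$ is not projective. Put
$P^0=P(\bigoplus_{j>i}m_jE_j)$. A projective module is determined by its
dimension vector, so there is a map $P^0\to P$ which is bijective in degrees
$>i$. It is not injective in degree $i$: otherwise the restriction of $P$ would
be the sum of that of $P^0$ and of simple projective modules.

The kernel is therefore non-zero and vanishes in degrees $>i$, so it is not a
direct summand of $P^0$. Hence the image is a non-projective quotient of
$P(E)$. Let $C\subset P$ be an indecomposable non-projective summand of the
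image. Applying \eqref{sat} with $x'=0$ gives a subtriple with
$\theta\ge\gamma(C)>0$, a contradiction. The case of $R$ is dual.
\end{proof}

By lemma \ref{boundary}, forgetting the pairing maps $\bT^{ss}$ to a single
orbit $\bG/G$ of module structures. By lemma \ref{optsplit} the fibre is
$W^{ss}$, and $W\cap\bT^s=W^s$. So these sets are open and
$\bT^{ss}=\bG\times^GW^{ss}$.

We conclude as in \cite[6.1.1]{DT}. The map $W^{ss}\to\bT^{ss}/\!/\bG$ is
surjective, and it is affine because $W^{ss}$ is closed in $\bT^{ss}$.
Invariant functions and closed invariant subsets of $\bT^{ss}$ correspond to
those of $W^{ss}$. So this map is a good quotient, geometric on $W^s$. Since
$\bT^{ss}$ is smooth, the quotient is normal. It is smooth on the stable part,
where $\bG/\C^*$ acts freely.\qed

\subsection{Comparison with the constants of \cite{DT}}\label{compare}
Let $E^+=\bigoplus_{i\ge2}M_i\otimes E_i$ with $\dim M_i=m_i$. Consider the
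proper subspaces $K\subset\Hom(E_1,E^+)$ which lie in no
$\bigoplus M_i'\otimes A_{i1}$ with $(M_i')\neq(M_i)$. The constant $c_l$ of
\cite[7.1]{DT} is the least number such that, for each such $K$, the morphisms
$E^+\to F_l$ killing $K$ form a space of dimension at most $c_l\codim K$. The
constant $d_1$ is defined dually. The conditions of \cite[7.5.3]{DT} are
$\alpha_i,\beta_l>0$ and
\begin{equation}\label{old}
\lambda_2\ge a_{21}\sum\mu_lc_l,\qquad
\mu_{s-1}\ge b_{s,s-1}\,d_1\sum\alpha_ia_{i1},
\end{equation}
where an inequality is omitted if $r=1$, respectively $s=1$.

\begin{proposition}
Assume these conditions and the surjectivity hypotheses of \cite[2.1]{DT}. If
all multiplicities are positive and $W^{ss}\ne\emptyset$, then $r,s\le2$ and
the hypotheses of theorem \ref{thmA} hold.
\end{proposition}

\begin{proof}
Let $r\ge3$. Choose a split surjection $E^+\to E_r$ which does not kill
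$M_2\otimes A_{21}$, and let $K$ be the kernel of the induced map
$\rho:\Hom(E_1,E^+)\to A_{r1}$. Suppose that a coordinate projection
$\Hom(E_1,E^+)\to A_{i1}$ factors through $\rho$. Restriction to
$M_r\otimes A_{r1}$ shows that $i=r$ and that the two maps have the same
kernel, which is false. So $K$ is allowed in the definition of $c_l$, and
$c_l\ge h_{lr}/a_{r1}$. As $a_{r2}a_{21}\ge a_{r1}$, we get
\[\lambda_r>a_{r1}\alpha_1+a_{r2}\alpha_2\ge\frac{a_{r1}}{a_{21}}\lambda_2
\ge\sum\mu_lh_{lr}.\]
Then any copy of $E_r$ destabilizes every $w$. If $s\ge3$, the dual argument
gives $\mu_1>h_{11}\sum\alpha_ia_{i1}\ge\sum\alpha_ih_{1i}$. Taking
$R'=R(F_1)$ and $P'=R'^\perp$ shows that $\kappa>0$ on $W$. So
$W^{ss}=\emptyset$ by \cite[7.5.3]{DT}.

Let $r=2$ and $C=P(M\otimes E_2)/K$, with $K$ essential and $\dim M\le m_2$.
Then $\dim C_l^\vee\le c_l\dim C_1$, by \cite[7.1.1]{DT} if $C_1\neq0$ and by
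the surjectivity hypotheses if $C_1=0$. Since $\dim C_1<a_{21}\dim M$ and
$\beta_l\le\mu_l$, \eqref{old} gives
$\lambda(C)>\lambda_2\dim C_1/a_{21}\ge\mu(C^\vee)$. For $s=2$ we get (R) in
the same way, using $\dim J_i^\vee\le a_{i1}\dim J_1^\vee$.
\end{proof}

\section{Stable morphisms with a prescribed subquotient}

In this section and the next, the weights are hyperbolic and scaled to be
integers. Taking $j=i$ and $k=l$ in \eqref{hyp} gives $\lambda_i<\mu_lh_{li}$
and $\mu_l<\lambda_ih_{li}$.

\subsection{The Euler form}
The \emph{dimension vector} $e$ of a morphism is its list of multiplicities,
and $|e|$ is their sum. Put
\[\chi(e',e'')=\dim\Hom(E',E'')+\dim\Hom(F',F'')-\dim\Hom(E',F'').\]
We use Schofield's dimension count \cite{S}. Reineke \cite{R} used it to show
that general Kronecker modules are expanders, and the same property underlies
lemma \ref{pad}.

\begin{lemma}\label{euler}
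There is $c>0$ such that $\chi(e',e'')\le-c|e'||e''|$ whenever
$\theta(e')\ge0\ge\theta(e'')$. For all admissible multiplicities, $W^s$
contains a dense open subset of $W$.
\end{lemma}

\begin{proof}
Put $e_{il}=\mu_l[E_i]+\lambda_i[F_l]$. The cone $\theta\ge0$ is spanned by the
$e_{il}$ and the $[E_i]$, and the cone $\theta\le0$ by the $e_{jk}$ and the
$[F_k]$. Inequality \eqref{hyp} says that $\chi(e_{il},e_{jk})<0$. Omitting
terms on its left side shows that $\chi$ is negative on the other pairs of
generators. This proves the first claim.

The pairs of direct summands of dimension vector $e'$, with quotient $e''$,
form a variety of dimension $\dim\Hom(E',E'')+\dim\Hom(F',F'')$. Each pair
imposes $\dim\Hom(E',F'')$ linear conditions on $w$. So a general $w$ has such
a split subtriple only if $\chi(e',e'')\ge0$.
\end{proof}

\subsection{General extensions}
Fix a morphism $z$. Let $y$ be a dimension vector supported on $E_r,F_s$ and
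$x$ one supported on $E_1,F_1$, with $\theta(y)+\theta(z)+\theta(x)=0$. Let
$\Sigma$ be the affine space of morphisms
\[\begin{pmatrix}*&*&*\\0&z&*\\0&0&*\end{pmatrix}\]
whose first and last diagonal blocks have dimension vectors $y$ and $x$.

\begin{lemma}\label{pad}
Let $\theta(y)$ stay in a bounded set and let $|y|$ be sufficiently large.
A general point of $\Sigma$ is stable in each of the following cases:
\begin{enumerate}
\item[(a)] $|x|$ is sufficiently large and $\theta(y)+\delta(z)<0$;
\item[(b)] $x=0$ and $\theta(z')<\theta(z)$ for all split subtriples $z'\ne z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The constants $c_k$ below do not depend on $x$ and $y$. Suppose that a general
$w\in\Sigma$ has a proper non-zero split subtriple $w'$ with $\theta(w')\ge0$,
and put $w''=w/w'$. By lemma \ref{blocks}, $w'$ induces split subtriples of the
three diagonal blocks. Denote their dimension vectors by $y',z',x'$ and those
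of the quotients by $y'',z'',x''$.

If $\theta(y'')>0$, add the first block to $w'$. If $\theta(x')<0$, intersect
$w'$ with the first two blocks. Either step makes $\theta(w')$ positive, so
$w'$ stays proper and non-zero. We may thus assume
$\theta(x')\ge0\ge\theta(y'')$. We may also assume that the six dimension
vectors are the same for a dense set of $w$.

The outer diagonal blocks are general, so $\chi(y',y'')\ge0$ and
$\chi(x',x'')\ge0$. Since $\theta(y')\ge\theta(y)$, adding a bounded multiple
of $[E_r]$ to $y'$ makes $\theta$ non-negative. Lemma \ref{euler} then gives
$0\le-c|y'||y''|+c_1|y''|$. So either $y''=0$ or $|y'|$ is bounded. In the same
way, either $x'=0$ or $|x''|$ is bounded.

Now count parameters in $\Sigma$. Block unitriangular automorphisms preserve
$\Sigma$. By lemma \ref{blocks}, the pairs of summands of the given kind form a
variety of dimension at most a constant plus
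$\sum(\dim\Hom(E',E'')+\dim\Hom(F',F''))$. Here the sum is over the five pairs
\[(y',y''),\ (z',y''),\ (x',y''),\ (x',z''),\ (x',x''),\]
and the constant accounts for the choice inside $z$. Each pair of summands
which occurs imposes $\sum\dim\Hom(E',F'')$ independent conditions on
$\Sigma$, with the same range of summation. Therefore
\begin{equation}\label{count}
\chi(w',y'')+\chi(x',z''+x'')\ge-c_2.
\end{equation}
If $y''\ne0$, then $|y''|$ is large and the left side of \eqref{count} is at
most $-c|w'||y''|+c_3|w'|$, which is impossible. If $y''=0$ and $x'\ne0$, then
$|x'|$ is large and the left side is $\chi(x',w'')\le-c|x'|$, which is again
impossible. So $y''=x'=0$ and $\theta(w')=\theta(y)+\theta(z')$. This is
negative in both cases (a) and (b), a contradiction.
\end{proof}

\subsection{Obstructions}
Let $U,V$ be sums of the $E_i$ and $F',F''$ sums of the $F_l$. Let $u:U\to V$,
$\psi:V\to F'$ and $\xi:V\to F''$ satisfy $\psi u=0$. We call the morphism
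$z=\xi u\oplus\psi$ an \emph{obstruction} if
\[\delta(z^N)<N\lambda(U)\qquad\text{for all }N\ge1.\]
It is a \emph{strong obstruction} if $\delta(z^N)\le N(\lambda(U)-c')$ for some
$c'>0$ and all $N$.

\begin{proposition}\label{obstr}
If there is an obstruction, then $W^s$ is not locally closed for infinitely
many admissible multiplicities. If there is a strong obstruction, the same
holds for $W^{ss}$, and in type $(2,1)$ it holds for all admissible
multiplicities with $m_1,m_2$ large.
\end{proposition}

\begin{proof}
Deform $z$ to
\[z_\eps=\begin{pmatrix}\xi u&\eps\xi\\0&\psi\end{pmatrix}.\]
For $\eps\ne0$ this morphism vanishes on the graph of $-u/\eps$, which is a
direct summand isomorphic to $U$.

Let $N$ be divisible by $\sigma=\mu_1\mu_s$. For any prescribed value
$\theta(y)\in\sigma\mathbb Z$ there are arbitrarily large $x,y$ with
$\theta(y)+\theta(z^N)+\theta(x)=0$. Take $\theta(y)=-N\lambda(U)$. Lemma
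\ref{pad}(a) gives a stable $w$ with middle block $z^N$. Replacing this block
by $z_\eps^N$ gives a morphism with a proper non-zero split subtriple on which
$\theta=\theta(y)+N\lambda(U)=0$. So $W^s$ is not open. Being dense, it is not
locally closed.

If the obstruction is strong, take $Nc'>\sigma$ and choose $\theta(y)$ strictly
between $-N\lambda(U)$ and $-\delta(z^N)$. The deformed morphisms are then
unstable. In type $(2,1)$ the multiplicities of $E_2$ in $y$ and of $E_1$ in
$x$ may be any large numbers, since $\theta(y)$ can be brought into this
interval by the choice of the multiplicity of $F_1$ in $y$.
\end{proof}

\section{Necessity of the conditions}

From now on in this section the data are also faithful.

\subsection{The weak inequalities}
For a submodule $D\subset P(V)$, let $\rk D$ be the rank of the restriction map
$\Hom(V,F_s)\to D_s^\vee$. Consider the property
\[\text{(N$_i$)}\qquad\lambda(D)<\mu_s\rk D\quad
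\text{for all submodules }0\ne D\subset P(E_i).\]
For $D\subset P^1\oplus P^2$ we have $\rk D\ge\rk(D\cap P^1)+\rk(p_2D)$. So if
(N$_i$) holds for all $i$, the same inequality holds for every non-zero
submodule of a projective module.

Let $0\ne D\subset\rad P(V)$ and $C=P(V)/D$. We attach to $D$ three
\emph{standard morphisms}:
\begin{itemize}
\item $u:U\to V$, given by a projective cover $P(U)\to D$;
\item $\psi:V\to F'$, given by a projective cover $R(F')\to C^\vee$;
\item the canonical morphism $\xi:V\to F_s\otimes\Hom(V,F_s)^*$.
\end{itemize}
Then $\psi u=0$. We write $\ker u$ for the kernel of $P(U)\to D$. If
$\alpha_j\ge0$ in the degrees occurring in $P(U)$, every subtriple of $\xi u$
satisfies
\begin{equation}\label{e1}
\theta(x')\le\lambda(\ker u)+\lambda(uP')-\mu_s\rk(uP').
\end{equation}
For a subtriple of $\psi$, let $C'$ be the image of $P'$ in $C$. Then $R'$ maps
into $(C/C')^\vee\subset C^\vee$. So if all $\beta_l\ge0$, then
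\begin{equation}\label{e2}
\theta(x')\le\lambda(D\cap P')+\gamma(C)-\gamma(C/C').
\end{equation}

\begin{lemma}\label{gap}
Let $z=(P,R)$ be a morphism all of whose optimal subtriples have
$P'\subset\rad P$. Then $\delta(z^N)\le N\kappa(z)/(1+c')$ for some $c'>0$ and
all $N$.
\end{lemma}

\begin{proof}
Choose $c_0>0$ such that $\theta(x')\le\kappa(z)-c_0$ whenever
$P'\not\subset\rad P$, and put $p=\dim P$. For a subtriple $x'$ of $z^N$, let
$t$ be the dimension of the image of $P'$ in $P^N/\rad P^N$. We claim that
\[\theta(x')\le N\kappa(z)-c_0t/p.\]
This is clear for $t=0$. If $t>0$, the projection of $x'$ to some factor is not
contained in the radical, so it has $\theta\le\kappa(z)-c_0$. Its kernel is a
subtriple of $z^{N-1}$ with invariant at least $t-p$. The claim follows by
induction on $N$.

If $x'$ is split, then $P'$ has exactly $t$ indecomposable summands, so
$\theta(x')\le t\max\lambda_i$. The lemma follows with
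$c'=c_0/(p\max\lambda_i)$.
\end{proof}

\begin{lemma}\label{stepB}
Suppose that all $\alpha_i,\beta_l\ge0$, that all {\rm(N$_i$)} hold, and that
there is no strong obstruction. Then $\gamma(C)\ge0$ for every module $C$
without projective summand.
\end{lemma}

\begin{proof}
Let $C=P(V)/D$ be a counterexample of least dimension, with $P(V)$ its
projective cover, and take the standard morphisms. By \eqref{e1} we have
$\kappa(\xi u)=\lambda(\ker u)$, and optimal subtriples have
$P'\subset\ker u$.

A quotient of $C$ has no projective summand. So $\gamma(C/C')\ge0>\gamma(C)$ if
$C'\ne0$. By \eqref{e2} we have $\kappa(\psi)=\lambda(D)$, and optimal
subtriples have $P'\subset D$.

Both $\ker u$ and $D$ lie in the radical. Thus lemma \ref{gap} applies to
$z=\xi u\oplus\psi$, with $\kappa(z)=\lambda(U)>0$, and $z$ is a strong
obstruction.
\end{proof}

\begin{lemma}\label{stepA}
If there is no strong obstruction, then $\alpha_i\ge0$ and {\rm(N$_i$)} holds
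for all $i$.
\end{lemma}

\begin{proof}
We use induction on $i$ and work with the sheaves $E_1,\dots,E_i,F_s$ only.
This does not change $\alpha_1,\dots,\alpha_i$, and an obstruction for a
subcollection is an obstruction for the whole collection.

By induction, lemma \ref{stepB} applies to $E_1,\dots,E_{i-1},F_s$. For
morphisms between sums of these sheaves, a left saturation of an optimal
subtriple is therefore optimal, and it is split. So $\delta=\kappa$ for such
morphisms.

Let $0\ne D\subset\rad P(E_i)$ and take the standard morphisms. Here $U$
involves only $E_1,\dots,E_{i-1}$, and $F'=\nu F_s$ with $\nu=h_{si}-\rk D$.
Lemma \ref{blocks}, with $\psi^N$ as first block, gives
\[\delta(z^N)\le\delta((\xi u)^N)+\delta(\psi^N)
=N\bigl(\kappa(\xi u)+\max(0,\lambda_i-\mu_s\nu)\bigr).\]
The last bracket is at least $\lambda(U)$, since there is no strong
obstruction. By faithfulness $\xi u\ne0$, so
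$\kappa(\xi u)=\delta(\xi u)<\lambda(U)$. Hence
$\lambda(U)-\kappa(\xi u)\le\lambda_i-\mu_s\nu$. By \eqref{e1} there is a
submodule $D'\subset D$ with
\[\lambda(D/D')+\mu_s\rk D'\le\lambda_i-\mu_s\nu<\mu_s\rk D,\]
where the last inequality is $\lambda_i<\mu_sh_{si}$. In particular $D'\ne D$.
By induction on $\dim D$ we have $\mu_s\rk D'\ge\lambda(D')$. We obtain
\[\lambda(D)\le\lambda_i-\mu_s\nu<\mu_s\rk D.\]
Together with $\lambda_i<\mu_sh_{si}$ this proves (N$_i$). It also gives
$\alpha_i=\lambda_i-\lambda(\rad P(E_i))\ge0$.
\end{proof}

\begin{proposition}\label{weak}
Suppose that neither the data nor the dual data have a strong obstruction. Then
all inequalities of theorem \ref{thmB}{\rm(i)} hold weakly. Moreover $A$ and
$B$ are hereditary, that is, submodules of projective modules are projective.
\end{proposition}

\begin{proof}
The first claim follows from lemmas \ref{stepA} and \ref{stepB} and their
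duals. A non-zero submodule $D$ of a projective module satisfies
$\lambda(D)<\mu_s\rk D\le\mu(D^\vee)$. By the weak form of (L), such a module
is projective if it is indecomposable.
\end{proof}

\subsection{The case of equality}
Assume now that there is no obstruction for the data or their dual. Call a
non-zero module without projective summand \emph{critical} if (L),
respectively (R), is an equality for it. If $\alpha_i=0$, the simple module in
degree $i$ is not projective and is critical; likewise if $\beta_l=0$. So if
condition (i) of theorem \ref{thmB} fails, a critical module exists.

\begin{lemma}\label{crit}
Let $C$ be critical, with the standard morphisms coming from its projective
cover. Then $C^\vee$ is projective, and $\psi^N$ is the only optimal split
subtriple of $\psi^N$.
\end{lemma}

\begin{proof}
As $A$ is hereditary, $\ker u=0$. By \eqref{e1}, the only optimal subtriple of
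$\xi u$ is $0$. By \eqref{e2}, $\kappa(\psi)=\lambda(U)$.

Let $x'$ be an optimal split subtriple of $\psi^N=(P,R)$. By \eqref{e2} for
$C^N$, the module $D^N/(D^N\cap P')$ has weight $0$. It embeds into the
projective module $P/P'$, so it is projective and hence zero. Then $P/P'$ is a
projective quotient of $C^N$, so $P'=P$. Now $R'$ is a direct summand contained
in the kernel of a projective cover, so $R'=0$. Thus $x'=\psi^N$.

Since $z=\xi u\oplus\psi$ is not an obstruction, some $z^N$ has an optimal
split subtriple. Its projection to $(\xi u)^N$ is zero, so it equals $\psi^N$.
Hence $\theta(\psi)=\lambda(U)$, which means
$\mu(F')=\lambda(C)=\mu(C^\vee)$. The kernel of $R(F')\to C^\vee$ is then
projective of weight $0$, so it is zero.
\end{proof}

\begin{lemma}\label{dk}
A left saturation $x''$ of an optimal subtriple $x'$ of a morphism is optimal.
It is split if $R/R'$ is projective. Moreover $\delta=\kappa$ for all
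morphisms.
\end{lemma}

\begin{proof}
By \eqref{sat}, $x''$ is optimal and $C$ is zero or critical. By lemma
\ref{crit}, the submodule $R'/R''$ of $C^\vee$ is projective. So $R/R''$ is
projective if $R/R'$ is. To obtain an optimal split subtriple, apply first the
dual of left saturation and then left saturation.
\end{proof}

\begin{proposition}\label{equal}
If a critical module exists, then for some admissible multiplicities $W^{ss}$
has no good quotient.
\end{proposition}

\begin{proof}
The triples with $\theta=\kappa=0$ form an abelian subcategory $\mathcal S$,
closed under extensions \cite{K}. By lemma \ref{dk}, a morphism is semi-stable
exactly when it belongs to $\mathcal S$.

\emph{Step 1.} Among the triples $(C,C^\vee)$ and $(J^\vee,J)$ with $C$ or $J$
critical, choose one of least dimension. By duality we may assume that it is
$\tau=(C,C^\vee)$. We claim that $\tau$ is a simple object of $\mathcal S$.

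If some $\beta_l=0$, the simple module $J$ in degree $l$ is critical, and
$J^\vee$ is projective of weight $0$, hence zero. Then $\tau$ has dimension
$1$. If all $\beta_l>0$, consider a proper non-zero quotient $(C/C',J')$ of
$\tau$. It has $C/C'\neq0$ and
\[\theta=\gamma(C/C')+\mu\bigl((C/C')^\vee/J'\bigr).\]
Both terms are non-negative. The first is positive if $C'\ne0$, by minimality,
and the second is positive if $C'=0$. This proves the claim.

\emph{Step 2.} Let $N=\mu_s$, and let $u,\psi$ be the standard morphisms of
$C^N$. By lemmas \ref{crit} and \ref{pad}(b) there are stable morphisms
\[v_j=\begin{pmatrix}\eta_j&\xi_j\\0&\psi\end{pmatrix}\qquad(j=1,2),\]
where $\eta_j$ maps a multiple of $E_r$ to a multiple of $F_s$. We take $v_2$
much larger than $v_1$. There is a surjection $v_j\to\tau^N$ with kernel
$v_j^\circ=(\eta_j,\ \xi_ju)$, so $v_j^\circ\in\mathcal S$.

Every subobject $k\subset v_j$ in $\mathcal S$ has a projective $B$-module.
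Indeed, its image in $\tau^N$ is a multiple of $\tau$, and $C^\vee$ is
projective. The $B$-module of $k\cap v_j^\circ$ is a quotient of a multiple of
the simple projective module $R(F_s)$, so it is projective too.

\emph{Step 3.} Consider the families
\[\begin{pmatrix}\eta_1&0&\xi_1u&\eps\xi_1\\0&\eta_2&0&\xi_2\\0&0&0&\psi
\end{pmatrix},\qquad
\begin{pmatrix}\eta_1&0&0&\xi_1\\0&\eta_2&-\xi_2u&\eps\xi_2\\0&0&0&\psi
\end{pmatrix}.\]
Their members are extensions of objects of $\mathcal S$, hence semi-stable. For
$\eps\ne0$ the two matrices lie in the same orbit. To see this, subtract from
the third column of the first matrix its fourth column composed with $u/\eps$,
and then rescale the first two rows and columns. For $\eps=0$ they are
isomorphic to $v_1^\circ\oplus v_2$ and $v_1\oplus v_2^\circ$.

Suppose that a good quotient exists. Being separated, it identifies these two
points. So their orbit closures contain a common point $w\in W^{ss}$. By
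semi-continuity there are non-zero maps $v_j\to w$ for $j=1,2$.

The kernel of $v_j\to w$ lies in $\mathcal S$. It is split, by step 2 and
because $A$ is hereditary. As $v_j$ is stable, the kernel is zero. Since
$\dim v_1+\dim v_2=\dim w+\dim\tau^N$, the intersection $k=v_1\cap v_2$ in $w$
is a non-zero object of $\mathcal S$.

The $A$-module of $k$ lies in a direct summand $P^0$ of the $A$-module of $v_2$
whose dimension is bounded in terms of $\dim v_1$. So $P^0$ is a proper
summand. A left saturation of $k$ in $v_2$ can be taken with $P''\subset P^0$.
By step 2 and lemma \ref{dk} it is a proper non-zero split subtriple with
$\theta=0$. This contradicts the stability of $v_2$.
\end{proof}

\subsection{Proof of theorem \ref{thmB}}
Theorem \ref{thmA} shows that (i) implies (ii), and (ii) clearly implies (iii).
If (iii) holds, there is no obstruction by proposition \ref{obstr} and its
dual. Then (i) follows from propositions \ref{weak} and \ref{equal}.

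If an inequality is strictly reversed, proposition \ref{weak} gives a strong
obstruction, and proposition \ref{obstr} or its dual applies. In type $(2,1)$
we have $\beta_1>0$ and (R) is empty, so lemmas \ref{stepA} and \ref{stepB}
give a strong obstruction for the data themselves.\qed

\begin{remark}
For $r\ge3$ line bundles on $\PP_n$, the map $A_{32}\otimes A_{21}\to A_{31}$
is not injective, so $A$ is not hereditary. By proposition \ref{weak}, no
hyperbolic weights then give good quotients for all multiplicities. In these
types it is essential that theorem \ref{thmA} tests only the quotients of
$P(E)$ and $R(F)$.
\end{remark}

\section{Complete quotients in type $(2,1)$}

In this section the weights are integers, not necessarily hyperbolic, and we
assume the hypothesis of theorem \ref{thmC}(1). A module $P$ is projective
exactly when $P_2\otimes A_{21}\to P_1$ is injective. Put
$m(x)=\dim P_1-a_{21}\dim P_2$. This function is additive. It is non-negative
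on subtriples of morphisms, and on a morphism it is the multiplicity of $E_1$.

\subsection{Subtriples of bounded multiplicity}

\begin{lemma}\label{small}
Let $w$ be a semi-stable morphism in which $E_2$ has multiplicity at most
$m_2$. If $x'\subset w$ and $m(x')\le m_1$, then $\theta(x')\le0$, with
equality only if $x'$ is split.
\end{lemma}

\begin{proof}
Let $K$ be the kernel of $(P_2/P_2')\otimes A_{21}\to P_1/P_1'$. It embeds into
$P_1'/(P_2'\otimes A_{21})$, so $\dim K\le m_1$. If $K=0$, then $x'$ is split.

Otherwise $K$ is essential in $M\otimes A_{21}$ for some $M\subset P_2/P_2'$.
Then $C=P(M\otimes E_2)/K$ is a submodule of $P/P'$ with projective quotient,
and $\gamma(C)>0$ by \eqref{K}. By \eqref{sat} there is a split subtriple $x''$
with $\theta(x')<\theta(x'')\le0$.
\end{proof}

So (semi-)stability in $W$ can be tested on all subtriples with $m\le m_1$.
The existence of a subtriple with given dimensions is a closed condition.
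Hence $W^s$ and $W^{ss}$ are open.

\begin{lemma}\label{graded}
Let $w\in W^{ss}$ be filtered by subtriples with $\theta=0$ and $m\le m_1$.
Then the associated graded triple is a semi-stable morphism.
\end{lemma}

\begin{proof}
By lemma \ref{small} the steps are split, so the graded pieces are semi-stable
morphisms. A split subtriple of their sum is a successive extension of
subtriples of the pieces. Each of these has $m\le m_1$, because $m$ is additive
and non-negative. Lemma \ref{small} gives $\theta\le0$ for each of them.
\end{proof}

\subsection{Existence of the quotient}
We use \cite[Theorem A]{AHH}: an algebraic stack of finite type over $\C$ with
affine diagonal has a separated good moduli space if and only if it is
$\Theta$-reductive and S-complete. A good moduli space of $[W^{ss}/G]$ is a
good quotient of $W^{ss}$, and it is normal \cite{A}.

The two conditions ask that certain maps, attached to a discrete valuation ring
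with uniformizer $\pi$, extend over one closed point. Let $\bT$ and $\bG$ be as
in \ref{construct}. The stack $[\bT/\bG]$ satisfies both conditions, because
$\bT$ is affine and $\bG$ reductive \cite[\S3]{AHH}. The extensions are Rees
constructions, whose value at the closed point is an associated graded triple.
Since $[W^{ss}/G]$ is open in $[\bT/\bG]$, it suffices to show that this graded
triple is a semi-stable morphism. The two lemmas hold over any algebraically
closed extension of $\C$, so we may apply them to geometric fibres.

For $\Theta$-reductivity, we are given a family of semi-stable morphisms and a
filtration of its generic fibre whose graded triple is a semi-stable morphism.
The steps have $\theta=0$ and $m\le m_1$. So do their limits in the special
fibre, and lemma \ref{graded} applies.

For S-completeness, fix a morphism over the fraction field. A \emph{model} is a
system $L$ of lattices in $P_1,P_2,R^*$, preserved by the structure maps, such
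that $L/\pi L$ is a morphism. For two models $L,L'$ and $c\in\mathbb Z$, let
$x_c$ be the image of $L\cap\pi^cL'$ in $L/\pi L$. Define
$x_c'\subset L'/\pi L'$ symmetrically. Choose bases $(e_j)$ of $L$ and
$(\pi^{-a_j}e_j)$ of $L'$. Then $x_c$ is spanned by the basis vectors with
$a_j\ge c$, and $x'_{1-c}$ by those with $a_j<c$. Hence
\[m(x_c)+m(x'_{1-c})=m_1,\qquad\theta(x_c)+\theta(x'_{1-c})=0.\]
In particular all these subtriples have $m\le m_1$. If both reductions are
semi-stable, lemma \ref{small} gives $\theta(x_c)=0$ for all $c$. Lemma
\ref{graded} applies to the filtration $(x_c)$, and S-completeness follows.

If one reduction is stable and the other semi-stable, the filtration is
trivial, so $L$ and $L'$ are homothetic. Thus a stable orbit is closed in
$W^{ss}$ and lies in the closure of no other orbit, so it is a fibre of the
quotient. It also follows that the connected affine group $\Aut(w)/\C^*$ is
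complete, hence trivial, for stable $w$. So the quotient of $W^s$ is geometric
and smooth.

\subsection{Completeness}
We use elementary modifications in the manner of Langton \cite{L}. It suffices
to show that a semi-stable morphism over $\C((\pi))$ has a model with
semi-stable reduction. Fix a model $L$, obtained by clearing denominators. For
any model $L'$ put $\deg L'=\sum_c\theta(x_c)$. This is the sum of the $a_j$,
each weighted by $\alpha_1$, $\alpha_2$ or $-\mu_1$ according to its vertex.

Suppose that $L'/\pi L'$ has a split subtriple $x'$ with $\theta(x')>0$. Then
$\pi^{-1}$ times the inverse image of $x'$ in $L'$ is a model, of degree
$\deg L'+\theta(x')$. So a model of maximal degree has semi-stable reduction,
and we only need an upper bound for the degree.

The subtriples of $L$ with $\theta>0$ and $m\le m_1$ are parametrized by a
projective scheme over $\C[[\pi]]$. Its generic fibre is empty by lemma
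\ref{small}. So for some $N$ it has no section modulo $\pi^N$. If
$x_c=x_{c+N}$, the $e_j$ with $a_j\ge c$ span a subtriple of $L/\pi^NL$, and
therefore $\theta(x_c)\le0$. There are at most $N\dim(L/\pi L)$ other values of
$c$, and $\theta(x_c)$ is bounded. This proves theorem \ref{thmC}(1).

\subsection{Projectivity}
If \eqref{K} holds without the bound on $\dim K$, then $K=A_{21}$ gives
$\alpha_2>0$, and theorem \ref{thmA} applies.

For the second case we use the simplest of Dr\'ezet's mutations \cite{D2}. Put
$T(E)=\Hom(E,F_1)$. The rows of a semi-stable $w$ span a subspace
$Z\subset T(E)$ of dimension $n_1$. Semi-stability says that, for each direct
summand $E'$, the image of $Z$ in $T(E')$ has dimension at least
$\lambda(E')/\mu_1$. Equivalently,
\[\mu_1\dim\bigl(Z^\perp\cap T(E')^*\bigr)\le\lambda'(E'),\qquad
\text{where }\lambda_i'=\mu_1h_{1i}-\lambda_i.\]
The $\lambda_i'$ are positive since $W^s\ne\emptyset$. The displayed condition
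is semi-stability of $Z^\perp$ for new data of type $(2,1)$: the opposite
algebra of $A$, the spaces $H_{1i}^*$, and the weights
$\lambda_2',\lambda_1',\mu_1$. So the two problems have the same quotient.

An essential $K\subset M\otimes A_{21}$ transposes to an essential
$M^*\subset K^*\otimes A_{21}$. Let $\rho$ be the rank of
$T(M\otimes E_2)\to T(K\otimes E_1)$. For both subspaces, inequality \eqref{K}
is equivalent to
\[\mu_1\rho>\lambda_1\dim K+\lambda_2'\dim M.\]
Hence the first case applies to the new data. This proves theorem
\ref{thmC}(2).

\section{Examples}

\subsection{Proof of theorem \ref{thmD}}
Here $A_{21}=H_{12}$ is the space of linear forms on $\PP_n$.

\begin{lemma}
Inequality \eqref{K} holds for all essential $K$ with $\dim K\le m_1$ and
$\dim M\le m_2$ if and only if
\[\lambda_2>q\lambda_1\qquad\text{and}\qquad
p\lambda_2>\lambda_1+\binom p2\mu_1.\]
\end{lemma}

\begin{proof}
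Write $k=\dim K$ and $m=\dim M$. If $m=1$, then $\nu(K)=0$ and $k$ is any
number up to $q$. If $k=1$, then $K$ is spanned by a column $z$ of $m\le p$
independent linear forms. Its linear syzygies are the $\omega z$ with $\omega$
a skew-symmetric matrix, so $\nu(K)=\binom m2$. This shows that the two
inequalities are necessary. They are sufficient in these cases, because
$m\lambda_2-\binom m2\mu_1$ is concave in $m$.

Suppose that some non-zero element of $K$ lies in $M'\otimes A_{21}$ with
$M'\subsetneq M$, and take $M'$ minimal. Then $K'=K\cap(M'\otimes A_{21})$ and
$K/K'\subset(M/M')\otimes A_{21}$ are essential, and
$\nu(K)\le\nu(K')+\nu(K/K')$. By induction we may therefore assume that every
non-zero element of $K$ has independent entries. Then $m\le p$ and $k\le q$.

Let $k,m\ge2$, and take independent elements $z,z'\in K$. Write $z'=gz+y$,
where $g$ is a constant matrix and $y$ involves only variables complementary to
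the entries of $z$. We have $y\ne0$, since otherwise $z'-cz$ would have
dependent entries for an eigenvalue $c$ of $g$. If $\omega z$ is a syzygy of
$z'$, then $\omega y=0$. So $\nu(K)\le\binom{m-1}2$, and
\[m\lambda_2=\lambda_2+(m-1)\lambda_2>k\lambda_1+\binom{m-1}2\mu_1.\qedhere\]
\end{proof}

With $\lambda_1=(1-t)/m_1$ and $\lambda_2=t/m_2$, the two inequalities say that
$t>t(p,q)$. Removing the bound on $\dim K$ or on $\dim M$ replaces $q$ or $p$
by $n+1$. So theorem \ref{thmD} follows from theorems \ref{thmC} and
\ref{thmB}.

For $m_1=m_2=1$ the bound is $t>1/2$. After transposition this is the bound
found by direct computation in \cite[4.2]{DT}, where the general criterion of
that paper requires $t>3/4$.

\subsection{Higher types}\label{higher}
On a product of $r+s-1$ projective spaces, let $E_1,\dots,E_r,F_1,\dots,F_s$ be
the line bundles $\ko(1,\dots,1,0,\dots,0)$ in increasing order. Then $A$ and
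$B$ are path algebras of quivers, hence hereditary, and $H$ is projective over
each of them. So $C^\vee=0$ and $J^\vee=0$ for indecomposable non-projective
modules. Theorem \ref{thmA} gives a good projective quotient for all admissible
multiplicities as soon as all $\alpha_i,\beta_l$ are positive. If the $r$-th
factor has large dimension, given weights are hyperbolic and these quotients
are non-empty.

Next consider $m_1\ko(-d_1)\oplus\ko(-d_2)\oplus\ko(-d_3)\to n_1\ko$ on $\PP_n$,
with $d_1>d_2>d_3>0$ and any $m_1$. There is a good projective quotient if
\[\alpha_2>0,\qquad\alpha_3>0,\qquad\lambda_3\ge\mu_1h^0(\ko(d_3-1)).\]
Indeed, let $C=P(E_2\oplus E_3)/D$ be indecomposable and non-projective with
$C^\vee\ne0$. Then $D$ generates a subsheaf of rank $1$. The morphisms to $\ko$
killing it are those which factor through one morphism
$(g_2,g_3):E_2\oplus E_3\to\ko(-e)$ with coprime entries. If $g_3$ were zero or
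constant, $C$ would map onto $P(E_2)$ or $P(E_3)$. So $e<d_3$, and $P(E_3)$ is
a proper submodule of $C$. This gives (L).

For instance, take $\ko(-4)\oplus\ko(-2)\oplus\ko(-1)\to5\ko$ on $\PP_3$. The
weights $(\lambda_i)=(1,11,25)$ and $\mu_1=37/5$ satisfy these conditions and
are hyperbolic.

\subsection{A complete quotient which is not projective}\label{nonproj}

\begin{proposition}
For the morphisms $\ko(-3)\oplus\ko(-2)\to3\ko$ on $\PP_2$ and $1/2<t<2/3$, the
quotient $W^{ss}/\!/G=W^s/G$ is a smooth complete algebraic space which is not
projective.
\end{proposition}

\begin{proof}
Theorem \ref{thmC}(1) only requires $\lambda_2>\lambda_1$, so it applies. A
morphism with columns $\phi_1,\phi_2$ is semi-stable, or equivalently stable,
exactly when its rows are independent and each of the columns $\phi_2$ and
$\phi_1+\ell\phi_2$, for $\ell$ linear, has at least two independent entries.

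Since $W^s$ is open in a vector space and $G$ is connected, every line bundle
on the quotient comes from a character of $G/\C^*$. A family over $\PP_1$
determines vector bundles $\mathcal M_1,\mathcal M_2,\mathcal N$ of ranks
$1,1,3$. The degree of the line bundle on this family is
\[k_3\deg\mathcal N-k_1\deg\mathcal M_1-k_2\deg\mathcal M_2,\]
where the integers $k_i$ describe the character and $k_1+k_2=3k_3$.

Let $x,y,z$ be the coordinates. For $\ell\in\PP\langle x,y\rangle$ take
\[\phi_1=f\cdot(x,y,z)^T,\qquad\phi_2=\ell\cdot(x,y,z)^T,\]
where $f$ generates $\langle x^2,xy,y^2\rangle/\ell\langle x,y\rangle$. This is
a family of stable morphisms, and the three bundles have degrees $2,-1,0$. For
$(a:b)\in\PP_1$ take
\[\phi_1=(ay^3+by^2z,\,0,\,z^3)^T,\qquad\phi_2=(x^2,y^2,0)^T.\]
This is also a family of stable morphisms, with degrees $0,1,2$.

The line bundle has degree $k_2-2k_1$ on the first curve and $2k_3-k_2$ on the
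second. Neither expression vanishes identically, so both curves are
non-constant. But $(k_2-2k_1)+3(2k_3-k_2)=0$. Hence no line bundle is ample.
\end{proof}

\end{document}
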